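# Asymptotically minimax estimation of all moments in the linear mixed model, for small and large groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Stute and Zhu estimated the second, third and fourth moments of the random effects and errors in a linear mixed model. They attained the oracle variance when almost all groups are large. We determine the exact local asymptotic minimax variance for moments of every order, for bounded, growing or mixed group sizes, and construct an estimator that attains it. Both laws are unknown, and neither needs a density. We also characterise the group sizes for which the oracle variance is attainable.

## 1. Introduction

Consider the model
$$y_{ij}=x_{ij}'\beta+b_i+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le l_i,\qquad N=\sum_i l_i .$$
The $b_i\sim G$ and $\varepsilon_{ij}\sim F$ are all independent. We do not centre $F$ and $G$, so they absorb the intercept. The covariates are deterministic and of fixed dimension $p$. Sizes and covariates may depend on $n$.

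Fix $k\ge2$. Let $\mathcal P$ be the set of laws with a finite $2k$-th moment. Convergence in $\mathcal P$ means weak convergence together with convergence of that moment. For $Q\in\mathcal P$, let $\gamma_j(Q)$ be the $j$-th central moment. With $\tilde x=x-\int x\,dQ$, put
$$\chi_Q(x)=\tilde x^k-\gamma_k(Q)-k\gamma_{k-1}(Q)\tilde x,\qquad \mu(Q)=\int\chi_Q^2\,dQ .$$
The *oracle variance* $\mu(Q)$ is the asymptotic variance of the sample central moment based on direct observations from $Q$.

**Previous results.** Building on Cox and Hall [4], Wu, Stute and Zhu [15] treated $k=2,3,4$. Under conditions on the covariates and
$$n^{-1}\sum_i l_i^{-1}\to0,\qquad N/n\to\infty, \tag{1}$$
they obtained variance $\mu(G)$ for $\gamma_k(G)$ at rate $\sqrt n$, and variance $\mu(F)$ for $\gamma_k(F)$ at rate $\sqrt N$. They did not prove a lower bound.

Wu and Zhu [16] gave asymptotically normal estimators based on orthogonality. Li, Chen and Zhu [12] gave consistent estimators of all orders. Ben-Moshe and Genesove [2] gave exactly unbiased estimators for $k\le4$ in unbalanced designs. Argañaraz and Escanciano [1] constructed Neyman-orthogonal estimating functions for all moments of the common factor in a two-measurement model. To my knowledge, the optimal variance has not been determined when both laws are unknown and the groups stay small.

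**What is new.**

1. We find the optimal variance without assuming (1), for every $k$, and attain it.
2. For absolutely continuous laws, the oracle variance is attainable for $\gamma_k(G)$ exactly under the first condition in (1). For $\gamma_k(F)$ it is attainable exactly under the second.
3. Under (1), we obtain the limits of [15] for every $k$, with no condition on the covariates.

In small groups, the variance of the estimators of [15] can exceed the optimum more than tenfold (Section 7).

**Sources of ideas.** Minimaxity over weak neighbourhoods follows Koshevnik and Levit [10]. Reaching efficiency through many moment conditions goes back to [3, 7]. Our binomial Fourier identities resemble phylogenetic invariants [5]. Step 2 of Section 6 linearises Kotlarski's identification argument [11]; see [6] for versions of that argument allowing zeros.

## 2. The main theorem

### Assumptions

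Let $\pi_{nl}$ be the fraction of groups of size $l$.

**(C1)** $\pi_{nl}\to\pi_l$ for each $l$, $\ N/n\to\lambda\in[1,\infty]$, and $\pi_1<1$.

These limits always exist along subsequences, and the estimator does not use them. Put $\pi_\infty=1-\sum_l\pi_l$. Put $\rho=\lambda-\sum_l l\pi_l$ if $\lambda<\infty$, and $\rho=\infty$ otherwise. Note that $\pi_\infty>0$ forces $\lambda=\infty$. The first condition in (1) says that $\pi_\infty=1$.

For an array $z=(z_{ij})$ with group means $\bar z_i$, define the Euclidean norm
$$\|z\|^2=\sum_i\Big\{\bar z_i^2+\sum_j(z_{ij}-\bar z_i)^2\Big\}.$$
Let $\mathcal X$ be the span of the constant array and the $p$ covariate arrays.

**(C2)** For each $l$,
$$\omega_n(l):=\sup_{z\in\mathcal X,\ \|z\|\le1}n^{-1/2}\Big|\sum_i(1\{l_i=l\}-\pi_{nl})\bar z_i\Big|\to0 .$$

This asks that the covariates be asymptotically uncorrelated with group size. It is trivial without covariates. Since $\omega_n(l)^2\le\pi_{nl}(1-\pi_{nl})$, it holds for **arbitrary** covariates if the design is balanced or satisfies (1).

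Let $f$ and $g$ be the characteristic functions of $F$ and $G$.

**(C3)** Neither $f$ nor $g$ vanishes on an interval.

This covers all laws with a finite moment generating function near zero, and all infinitely divisible laws.

### The bound

Let $\mathcal W^k$ be the class of $C^k$ functions whose derivatives of order at most $k$ agree locally with Fourier transforms of finite complex measures. We use the following standard facts, which follow from Wiener's lemma [9] and Leibniz's rule.

- $\mathcal W^k$ contains all smooth functions and the transforms of measures with $k$ finite absolute moments.
- It is stable under products, affine substitutions, and division by nonvanishing members.
- In one variable, primitives of $\mathcal W^{k-1}$ functions are in $\mathcal W^k$.
- A compactly supported member on $\mathbb R$ is the transform of a function $q$ with $\int(1+|x|^k)|q|<\infty$.

For a law $Q$, put $\|\Phi\|_Q=\|s\|_{L^2(Q)}$ if $\Phi$ is the transform of $s\,dQ$ with $s\in L^2(Q)$. Otherwise put $\|\Phi\|_Q=\infty$.

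The law $P_l$ of $Y=(b+\varepsilon_1,\dots,b+\varepsilon_l)$ has characteristic function $\varphi_l(t)=g(\sum t_j)\prod f(t_j)$. A *direction* is a pair $u,v\in\mathcal W^k(\mathbb R)$ of Hermitian functions (that is, $u(-t)=\overline{u(t)}$) vanishing at $0$. Perturbing $(g,f)$ formally in this direction gives
$$\dot\varphi_l(t)=u\Big(\sum_j t_j\Big)\prod_j f(t_j)+g\Big(\sum_j t_j\Big)\sum_jv(t_j)\prod_{j'\ne j}f(t_{j'}).$$
With the convention $0\cdot\infty=0$, define
$$I(u,v)=\sum_l\pi_l\|\dot\varphi_l\|_{P_l}^2+\pi_\infty\|u\|_G^2+\rho\|v\|_F^2 .$$

If $\chi_G(x)=\sum c_jx^j$, put $\dot\gamma_G(u)=\sum c_j\mathrm i^{-j}u^{(j)}(0)$. Define $\dot\gamma_F(v)$ in the same way. When $u$ is the transform of $a\,dG$, we have $\dot\gamma_G(u)=\int\chi_Ga\,dG$. Finally, taking suprema over all directions, put
$$V_G=\sup\{2\dot\gamma_G(u)-I(u,v)\},\qquad
V_F=\begin{cases}\lambda\sup\{2\dot\gamma_F(v)-I(u,v)\},&\lambda<\infty,\\ \mu(F),&\lambda=\infty.\end{cases}$$

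Below, $(\theta,r,V,\mu)$ denotes either $(\gamma_k(G),n,V_G,\mu(G))$ or $(\gamma_k(F),N,V_F,\mu(F))$. Accordingly, $\dot\theta$ denotes $\dot\gamma_G(u)$ or $\dot\gamma_F(v)$. A *loss* $\mathcal L\ge0$ is a bounded, continuous, nondecreasing function of $|x|$.

**Theorem 1.** Assume (C1) and (C2), and let $F,G\in\mathcal P$. Let $\tilde\theta,\hat\theta,\hat\sigma^2$ be the statistics of Section 3, which depend only on the data and the design.

**(i) Lower bound.** For every estimator sequence $T_n$, every neighbourhood $\mathcal U$ of $(F,G)$, every $\beta$ and every loss,
$$\liminf_n\ \sup_{\mathcal U}\ E\,\mathcal L\big(\sqrt r(T_n-\theta)\big)\ \ge\ \int\mathcal L\,d\mathcal N(0,V).$$

**(ii) Attainment.** Let the data be generated by any $(F_n,G_n)\to(F,G)$ and any $\beta_n$, with target $\theta_n$. There is a bounded sequence $\sigma_n^2$ such that:

- the Lévy distance between the law of $\sqrt r(\hat\theta-\theta_n)$ and $\mathcal N(0,\sigma_n^2)$ tends to zero;
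- $\hat\sigma^2-\sigma_n^2\to0$ in probability, and $\liminf\sigma_n^2\ge\mu$;
- if $(F,G)$ satisfies (C3), then $\limsup\sigma_n^2\le V$.

**(iii) The oracle regime.** Suppose that $\pi_\infty=1$ if $\theta=\gamma_k(G)$, or that $\lambda=\infty$ if $\theta=\gamma_k(F)$. Then $V=\mu$. Even without (C3), both $\sqrt r(\hat\theta-\theta_n)$ and $\sqrt r(\tilde\theta-\theta_n)$ converge to $\mathcal N(0,\mu)$. Outside this regime, $V>\mu$ for all absolutely continuous $F$ and $G$.

Since (ii) holds along all convergent sequences, (i) and (ii) give, under (C3),
$$\lim_{\mathcal U\downarrow(F,G)}\ \limsup_n\ \sup_{\mathcal U,\,\beta}\ E\,\mathcal L\big(\sqrt r(\hat\theta-\theta)\big)=\int\mathcal L\,d\mathcal N(0,V),$$
and no estimator does better. If $\mu>0$, then $\sqrt r(\hat\theta-\theta_n)/\hat\sigma$ is asymptotically standard normal.

## 3. The estimator

**Residuals.** Let $\Pi$ be the orthogonal projection onto $\mathcal X$ for the norm above, and put $e=y-\Pi y$.

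This choice matters. The conditions of [15] allow $\bar x_i=\pm N$ with sum zero. Their within-group estimator of $\beta$ then leaves errors of order $\sqrt N$ in the residuals.

**Units.** Put $B=\lfloor N/\sqrt n\rfloor$. Cut each group of size greater than $B$ into blocks of sizes in $[B/2,B]$. Fewer than $\sqrt n$ groups are cut. A *unit* is an uncut group or a block. In weighted sums, $i$ indexes units and $l_i$ denotes their sizes.

**Averages.** For a kernel $h$ on $\mathbb R^d$, let $U_i$ be the mean of $h$ over ordered $d$-tuples of residuals with distinct indices in unit $i$. An *average* is $M=\sum w_iU_i$, with total weight $W=\sum w_i\le1$. The weights follow one of three schemes and are zero on all other units.

- $\mathsf S_l$: here $d=l$, and $w_i=1/n$ on uncut groups of size $l$.
- $\mathsf P$: here $d=2$, and the weights are equal on uncut groups of size at least 2, with $W=1$.
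- $\mathsf T_d$: here $w_i=l_i/N$ on units of size at least $d$. The kernel must be invariant under a common translation of its arguments.

**Pilot.** For $2\le j\le k$, the joint cumulants of $P_2$ satisfy $\kappa_{j-1,1}=\kappa_j(G)$ and $\kappa_{j,0}-\kappa_{j-1,1}=\kappa_j(F)$. So $\gamma_k(G)$ and $\gamma_k(F)$ are polynomials $Q_G$ and $Q_F$ in the moments of $P_2$ of order at most $k$. Let $\hat Q_G,\hat Q_F$ be their values at the $\mathsf P$-averages of the corresponding monomials.

Let $M_*$, with total weight $W_*$, be the $\mathsf T_{k+1}$-average of
$$h_*(x_0,\dots,x_k)=\prod_{j=1}^k(x_0-x_j).$$
This kernel has mean $\gamma_k(F)$. The pilot estimator is
$$\tilde\theta=\hat Q_G\quad\text{or}\quad\tilde\theta=M_*+(1-W_*)\hat Q_F,$$
according to the target.

**Control variates.** An *atom* $a$ is a scheme together with a kernel $e^{\mathrm it\cdot x}$, where $\sum t_j=0$ for $\mathsf T_d$. Its *signature* is the formal sum
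$$\Big[\sum_j t_j\Big]_G+\sum_j[t_j]_F .$$
It lies in the $\mathbb Q$-vector space with basis $[x]_G,[x]_F$ for $x\ne0$, where $[0]_G=[0]_F=0$.

A *relation* is a pair of finite lists of atoms, $(a)$ and $(a')$, with the same total signature. For every $F$ and $G$, the products of the kernel means over the two lists agree. Hence
$$Z=\prod_aM_a\prod_{a'}W_{a'}-\prod_{a'}M_{a'}\prod_aW_a$$
estimates zero.

Enumerate the real and imaginary parts of all such statistics with rational frequencies as $Z_1,Z_2,\dots$. Insert zeros so that $Z_j$ involves at most $j$ atoms, each with $d\le j$ and $|t|\le j$. Let $m=m_n$ be the largest integer with
$$e^m\Big(n^{-1}+\max_{l\le m}\omega_n(l)\Big)\le1 .$$
By (C2), $m\to\infty$.

**Regression.** For a polynomial $T$ in averages, define
$$T_{[i]}=\sum_M\frac{\partial T}{\partial M}\,w_i\,(U_i-M/W).$$
Here $w_i,U_i,W$ belong to $M$, and terms with $W=0$ are omitted. Real and imaginary parts are treated by linearity. Put $\hat\psi_i=\sqrt r\,\tilde\theta_{[i]}$ and $\hat\zeta_i=\sqrt n\,(Z_{1[i]},\dots,Z_{m[i]})'$. Define
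$$\hat c=\arg\min_{c\in\mathbb R^m}\Big\{\sum_i(\hat\psi_i-c'\hat\zeta_i)^2+\frac{|c|^2}m\Big\},$$
$$\hat\theta=\tilde\theta-\sqrt{n/r}\sum_{j\le m}\hat c_jZ_j,\qquad \hat\sigma^2=\sum_i(\hat\psi_i-\hat c'\hat\zeta_i)^2 .$$

## 4. The lower bound

A direction need not be tangent to any path of probability laws. We show that it becomes tangent to one after an arbitrarily small convolution, and that this convolution does not increase $I$.

The conditional Jensen inequality gives the first of the following bounds, and a change of density gives the second:
$$\|\Phi\Phi'\|_{Q*Q'}\le\|\Phi\|_Q\|\Phi'\|_{Q'},\qquad \|\Phi\|_{Q'}^2\le C\|\Phi\|_Q^2\ \text{ if }Q\le CQ'. \tag{2}$$
Also $\|\widehat K\|_K=1$ for every law $K$.

**Lemma 2.** Let $Q\in\mathcal P$ and $\Phi\in\mathcal W^k(\mathbb R)$. There are laws $K$ with arbitrarily small $2k$-th moment such that $\|\Phi\widehat K\|_{Q*K}<\infty$.

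*Proof.* Let $K_0$ be a rescaling of the law with density proportional to
$$\Big(\frac{\sin x}{x}\Big)^{2k+2}+\Big(\frac{\sin(x+1)}{x+1}\Big)^{2k+2}.$$
Its $2k$-th moment can be made arbitrarily small, and $\widehat K_0$ has compact support. The densities of $K_0$ and $Q*K_0$ are bounded below by $c(1+|x|)^{-2k-2}$ for some $c>0$.

Take $\Psi\in C_c^\infty$ equal to 1 on the support of $\widehat K_0$. It is the transform of a Schwartz function, so $\|\Psi\|_{Q*K_0}<\infty$.

The function $\Phi\widehat K_0$ is the transform of some $q$ with $\int(1+|x|^k)|q|<\infty$. If $q=0$, take $K=K_0$. Otherwise let $R$ have density proportional to $|q|/(1+|x|^k)$. Then $R\in\mathcal P$ and $\|\Phi\widehat K_0\|_R<\infty$.

With probabilities $p_j\propto j^{-2k-2}$ and $0<\eta<1$, put
$$K_1=(1-\eta)\delta_0+\eta\sum_{j\ge1}p_jR^{*j}.$$
The $2k$-th moment of $R^{*j}$ is $O(j^{2k})$, so that of $K_1$ is $O(\eta)$. Comparing coefficients shows that $R*K_1\le C_\eta K_1$.

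Let $K=K_0*K_1$. By (2), the function $\Phi\widehat K=\Psi\cdot\Phi\widehat K_0\cdot\widehat K_1$ has finite norm with respect to $Q*K_0*R*K_1$. This law is at most $C_\eta\,Q*K$, so (2) finishes the proof. ∎

*Proof of Theorem 1(i).* We use the local asymptotic minimax theorem [14, Theorem 3.11.5] in the following form. Suppose a one-parameter submodel is locally asymptotically normal with information $J>0$, and the normalised target has derivative $\kappa$. Then the asymptotic maximal risk is at least $\int\mathcal L\,d\mathcal N(0,\kappa^2/J)$.

For centred $a\in L^2(Q)$, consider the path $dQ_\tau\propto(1+\tanh\tau a)\,dQ$. It converges to $Q$ in $\mathcal P$ and is differentiable in quadratic mean with score $a$. By dominated convergence, $\gamma_k(Q_\tau)$ has derivative $\int\chi_Qa\,dQ$ at zero.

If $\theta=\gamma_k(F)$ and $\lambda=\infty$, reveal all latent variables and use the score $\chi_F$. This gives the bound $\mu(F)$.

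In the other cases, fix a direction with $I(u,v)<\infty$. If $\lambda=\infty$, then $v=0$. By Lemma 2, choose $G'=G*K_G$ and $F'=F*K_F$, with $(F',G')$ in the interior of $\mathcal U$, such that $u\widehat K_G$ and $v\widehat K_F$ are the transforms of $a_G\,dG'$ and $a_F\,dF'$. The functions $a_G,a_F$ are real, centred and square integrable. Use the paths with these scores.

The induced model for a group of size $l$ is differentiable in quadratic mean, with score
$$s_l=E\Big[a_G(b)+\sum_j a_F(\varepsilon_j)\,\Big|\,Y\Big].$$
The transform of $s_l\,dP_l'$ is $\dot\varphi_l(t)\widehat K_G(\sum t_j)\prod\widehat K_F(t_j)$. Hence (2) gives
$$\|s_l\|\le\|\dot\varphi_l\|_{P_l},\qquad\|a_G\|\le\|u\|_G,\qquad\|a_F\|\le\|v\|_F .$$

Reveal $\beta$ and the latent variables of all groups of size greater than $L$. The experiment is now a finite product of i.i.d. experiments. It is locally asymptotically normal at rate $\sqrt n$, with information
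$$J_L=\sum_{l\le L}\pi_l\|s_l\|^2+\Big(1-\sum_{l\le L}\pi_l\Big)\|a_G\|^2+\Big(\lambda-\sum_{l\le L}l\pi_l\Big)\|a_F\|^2 .$$
If $J_L=0$, also reveal an independent Gaussian shift sample of arbitrarily small information. We have $\lim_LJ_L\le I(u,v)$.

Let $\dot\theta'$ be the derivative of the target along the path. It is a polynomial in the moments of $K_G$ or $K_F$, and it tends to $\dot\theta$ as those moments tend to zero. Now use $\dot\theta'^2/J_L\ge2\dot\theta'-J_L$. Let $L\to\infty$, shrink $K_G$ and $K_F$, and take the supremum over directions. When $r=N$, the normalisation contributes the factor $\lambda$. ∎

If $F$ and $G$ have densities, these perturbations are also small in total variation. So (i) remains true when $\mathcal U$ is intersected with a Hellinger ball around $(F,G)$.

## 5. Asymptotic normality

Expectations in this section refer to $(F_n,G_n)$. The residuals do not depend on $\beta$ or on the means, and $V$ is translation invariant. We therefore take all laws centred.

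Put $e^0_{ij}=b_i+\varepsilon_{ij}$. Then $e=e^0-\delta$, where $\delta=\Pi e^0$. Group means are uncorrelated with within-group deviations, so
$$\operatorname{Var}\langle z,e^0\rangle\le\big(\gamma_2(F_n)+\gamma_2(G_n)\big)\|z\|^2 .$$
In an orthonormal basis of $\mathcal X$ we thus have $\delta=\sum_\nu\tau_\nu z^\nu$ with $\tau=O_P(1)$. The mean $\bar\delta$ of the $n$ group means of $\delta$ is $O_P(n^{-1/2})$.

Put $\eta_n=n^{-1/8}+\max_{l\le m}\omega_n(l)$. Then $m^C\eta_n\to0$ for every $C$. Write $O^*(x)$ for $O_P(m^Cx)$ with some fixed $C$. Only $O(m^2)$ averages occur. Our estimates are moment bounds on the events $\{|\tau|\le K\}$, so they hold for all these averages simultaneously.

For an average $M$, let $r_M=N$ under $\mathsf T_d$ and $r_M=n$ otherwise. Let $U_i^0$ and $M^0$ be computed from $e^0$, and put
$$\xi_i=\sqrt{r_M}\,w_i(U_i^0-Eh),\qquad\hat\xi_i=\sqrt{r_M}\,w_i(U_i-M/W).$$
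Blocks enter only through translation-invariant kernels. Hence the $\xi_i$ are independent across units, jointly over all averages.

**Lemma 3.** For each average used in the estimator,
$$\sqrt{r_M}(M-W\,Eh)=\sum_i\xi_i-\sqrt{r_M}\,\bar\delta\,W\,E\sum_j\partial_jh+O^*(\eta_n), \tag{3}$$
$$\sum_i|\hat\xi_i-\xi_i|^2=O^*(n^{-1/2}). \tag{4}$$
For atoms, $\sum E|\xi_i|^2=O^*(1)$ and $\sum E|\xi_i|^4=O^*(n^{-1/2})$. For the pilot's kernels, $\sum E\xi_i^2=O(1)$ and Lindeberg's condition holds.

*Proof.* Under $\mathsf T_d$, we may replace $e^0$ by $\varepsilon$ and centre each $z^\nu$ within each unit. Put $q_i=\sum_\nu l_i^{-1}\sum_j(z^\nu_{ij})^2$. In all three schemes, the definition of the norm and of the weights gives
$$|z_{ij}^\nu|\le2,\qquad\sum_i w_iq_i=O(1/r_M),\qquad\max_i w_i=O(n^{-1/2}).$$

Taylor's formula gives
$$U_i-U_i^0=-\sum_\nu\tau_\nu L_i^\nu+R_i,$$
where $L_i^\nu$ is the derivative of $U_i^0$ along $z^\nu$. On $\{|\tau|\le K\}$, both $|R_i|$ and $|U_i-U_i^0|^2$ are dominated by variables that do not involve $\tau$ and have mean $O^*(q_i)$.

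Next, $EL_i^\nu=\bar z_i^\nu E\sum_j\partial_jh$ and $\operatorname{Var}L_i^\nu=O^*(q_i)$. Under $\mathsf T_d$ the mean is zero and the variance is $O^*(q_i/l_i)$. Indeed, disjoint tuples are then independent, and a given tuple meets at most a fraction $d^2/l_i$ of all tuples. In every scheme, therefore, $\operatorname{Var}\sum w_iL_i^\nu=O^*(r_M^{-2})$. It follows that
$$M=M^0-\Big(E\sum_j\partial_jh\Big)\sum_iw_i\bar\delta_i+O^*(1/r_M).$$

Under $\mathsf S_l$, we have $|\sum w_i\bar\delta_i-W\bar\delta|\le n^{-1/2}\omega_n(l)\|\delta\|$. Under $\mathsf P$, only the singletons and fewer than $\sqrt n$ other groups are omitted. The same difference is then at most $C(n^{-1/2}\omega_n(1)+n^{-3/4})\|\delta\|$. This proves (3).

By Jensen's inequality, the left side of (4) is at most
$$3r_M\max_iw_i\Big\{2\sum_i w_i|U_i-U_i^0|^2+W\,|M^0/W-Eh|^2\Big\}.$$
The first term in braces is $O^*(1/r_M)$. The second has mean at most $\max_i w_i\operatorname{Var}U_i^0=O^*(1/r_M)$. This proves (4).

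Finally, put $X_i=\sqrt{l_i}(U_i^0-Eh)$ under $\mathsf T_d$, and $X_i=U_i^0-Eh$ otherwise. Then $|\xi_i|^2\le Cw_i|X_i|^2$. A U-statistic is an average of means of $\lfloor l_i/d\rfloor$ independent terms [8]. Using this under $\mathsf T_d$, and Jensen's inequality in all schemes, we get
$$E|X_i|^2\le Cd\,E|h|^2,\qquad E|X_i|^4\le Cd^2\sup|h|^4 .$$
This proves the assertions for atoms. A pilot kernel is the sum of a bounded kernel and a kernel with uniformly small $L^2$ norm, by convergence in $\mathcal P$. So the $X_i^2$ are uniformly integrable, and Lindeberg's condition follows. ∎

Define $\psi_i,\zeta_i$ like $\hat\psi_i,\hat\zeta_i$, but use $U_i^0-Eh$ and evaluate the derivatives at the population values $W\,Eh$.

At the population values, the pilot equals $\theta_n$ and each $Z_j$ equals zero. Neither value changes when $G_n$ is translated. Hence the $\bar\delta$ terms of (3) cancel in the Taylor expansions. For large $n$ we also have $\sqrt N(1-W_*)\le kn/\sqrt N\le k\sqrt n$. Therefore
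$$\sqrt r(\tilde\theta-\theta_n)=\sum_i\psi_i+O^*(\eta_n),\qquad\sqrt n\,(Z_j)_{j\le m}=\sum_i\zeta_i+O^*(\eta_n),$$
$$\sum_i\big(|\hat\psi_i-\psi_i|^2+|\hat\zeta_i-\zeta_i|^2\big)=O^*(n^{-1/2}).$$

For independent centred real variables, $E|\sum X_i|^{4/3}\le2\sum E|X_i|^{4/3}$ [13]. Together with Hölder's inequality, this gives
$$E\Big|\sum_i(\psi_i\zeta_{ij}-E\psi_i\zeta_{ij})\Big|^{4/3}\le C\Big(\sum_i E\psi_i^2\Big)^{2/3}\Big(\sum_i E\zeta_{ij}^4\Big)^{1/3}=O^*(n^{-1/6}).$$
The same bound holds for the products $\zeta_{ij}\zeta_{ij'}$. So all coefficients of the normal equations for $\hat c$ are within $O^*(n^{-1/8})$ of their population versions.

Let $c_n$ minimise $\sum E(\psi_i-c'\zeta_i)^2+|c|^2/m$. The ridge matrices have inverses of norm at most $m$. Hence $\hat c-c_n=O^*(n^{-1/8})$, while $|c_n|^2=O(m)$. Thus
$$\sqrt r(\hat\theta-\theta_n)=\sum_i(\psi_i-c_n'\zeta_i)+o_P(1).$$

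Put $\sigma_n^2=\sum E(\psi_i-c_n'\zeta_i)^2$, which is at most $\sum E\psi_i^2$. The summands satisfy Lindeberg's condition, because the $\psi_i$ do and $\sum E(c_n'\zeta_i)^4\to0$. This gives the normal approximation. It also gives the weak law for their squares, so $\hat\sigma^2-\sigma_n^2\to0$ in probability. By the definition of $c_n$, every fixed finitely supported $c$ satisfies
$$\limsup_n\sigma_n^2\le\limsup_n\sum_i E(\psi_i-c'\zeta_i)^2. \tag{5}$$

Let $S=n^{-1/2}\sum\chi_{G_n}(b_i)$ or $S=N^{-1/2}\sum\chi_{F_n}(\varepsilon_{ij})$, according to the target. The covariances of $\sum\psi_i$ and $\sum\zeta_i$ with $S$ are obtained by differentiating the population values of the pilot and the $Z_j$ along the score $\chi$. They equal $\operatorname{Var}S$ and $0$, respectively. By Cauchy–Schwarz, $\sigma_n^2\ge\operatorname{Var}S\to\mu$.

To complete (ii), it remains to show that $\limsup\sigma_n^2\le V$.

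## 6. The control variates attain the bound

### Limiting covariances

Let $\mathcal H$ be the real Hilbert space of families $s=((s_l),s_G,s_F)$ of centred functions, with each $s_l$ symmetric and
$$\|s\|^2=\sum_l\pi_l\int s_l^2\,dP_l+\pi_\infty\int s_G^2\,dG+\rho\int s_F^2\,dF .$$
When $\rho=\infty$, we require $s_F=0$. We extend the inner product complex-bilinearly.

For a kernel $h$, let $h_l$ be its centred U-statistic on $l$ variables. Put
$$h_G(x)=E[h\mid b=x]-Eh,\qquad h_F(x)=\sum_j\big(E[h\mid\varepsilon_j=x]-Eh\big).$$
Direct calculation gives $(h_*)_F=\chi_F$. To an average $M$ we attach an element $\Lambda_M$, whose nonzero components are as follows.

- Under $\mathsf S_l$: $h_l$ in component $l$.
- Under $\mathsf P$: $h_l/(1-\pi_1)$ for $l\ge2$, and $h_G/(1-\pi_1)$.
- Under $\mathsf T_d$: $lh_l/\lambda$ for $l\ge d$, and $h_F/\lambda$. If $\lambda=\infty$, then $\Lambda_M=0$.

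We claim that, for fixed averages,
$$n\operatorname{Cov}(M^0,M'^0)\to\langle\Lambda_M,\Lambda_{M'}\rangle. \tag{6}$$
The contribution of units of size at most $L$ converges by (C1) and convergence in $\mathcal P$. For a unit of size $l>L$, apply the variance formula for U-statistics conditionally on $b$. The covariance of its two U-statistics is:

- $\int h_Gh'_G\,dG+O(1/l)$ for two $\mathsf P$-averages;
- $l^{-1}\int h_Fh_F'\,dF+O(l^{-2})$ for two $\mathsf T$-averages;
- $O(1/l)$ for one of each.

After weighting and multiplication by $n$, the error terms sum to $O(1/L)$. Letting $n\to\infty$ and then $L\to\infty$ proves (6).

For a polynomial $T$ in averages, put $\Lambda_T=\sum_M(\partial T/\partial M)\Lambda_M$, evaluated at the limiting weights and population values. Let $\psi=\Lambda_{\tilde\theta}$. Let $s$ be the residual of $\psi$ after projection onto the closed span of the $\Lambda_{Z_j}$. When $r/n$ is bounded, (5) and (6) give
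$$\limsup\sigma_n^2\le(\lim r/n)\,\|s\|^2 .$$
The next proposition therefore proves (ii) in that case. The remaining case, $r=N$ and $\lambda=\infty$, is part of (iii).

**Proposition 4.** Under (C3), with $r/n$ bounded, some direction satisfies $I(u,v)=\dot\theta=\|s\|^2$.

*Proof.* In this proof, $W$ denotes the limiting total weight of a scheme.

*Step 1: an additive representation.* The element $s$ is orthogonal to $\Lambda_Z$ for relations with real frequencies too. Indeed, the matching of symbols in a relation imposes finitely many homogeneous linear equations with integer coefficients. Their rational solutions are dense in their real solutions, and $\Lambda_Z$ is continuous in the frequencies.

For an atom with $W_a>0$, put $\Delta(a)=\langle s,\Lambda_{M_a}\rangle/W_a$. Call the atom *live* if its kernel mean $\varphi(a)$ is also nonzero. For a relation among live atoms, orthogonality reads
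$$\sum_a\frac{\Delta(a)}{\varphi(a)}=\sum_{a'}\frac{\Delta(a')}{\varphi(a')}.$$
So $\Delta/\varphi$ defines a $\mathbb Q$-linear map on the span of the live signatures. Extend it to the whole space. We obtain functions $A,H:\mathbb R\to\mathbb C$, vanishing at zero, such that
$$\Delta(a)=\varphi(a)\Big\{A\Big(\sum_j t_j\Big)+\sum_j H(t_j)\Big\}\quad\text{for all live }a. \tag{7}$$
These functions need not be measurable. However, (7) is unchanged if an additive function is subtracted from $A$ and added to $H$.

*Step 2: regularity near zero.* Write $\Delta(x,y)$ for the value at the $\mathsf P$-atom with frequency $(x,y)$. Then
$$(1-\pi_1)\Delta(x,y)=\sum_{l\ge2}\pi_lE\big[s_l(Y)e^{\mathrm i(xY_1+yY_2)}\big]+\pi_\infty E\big[s_G(b)e^{\mathrm i(xY_1+yY_2)}\big]. \tag{8}$$
By Cauchy–Schwarz, $\Delta$ is the transform of a real signed measure with $k$ finite absolute moments. So $D=\Delta/\varphi_2$ is in $\mathcal W^k$ near zero. By (7), so is
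$$\Gamma(x,y):=D(x,y)-D(x,0)-D(0,y)=A(x+y)-A(x)-A(y).$$

The last expression shows that
$$\Gamma(x,y)+\Gamma(x+y,z)=\Gamma(x,y+z)+\Gamma(y,z).$$
Put $c(x)=\partial_2\Gamma(x,0)$ and differentiate at $z=0$. This gives $\partial_2\Gamma(x,y)=c(x+y)-c(y)$. Since $\Gamma(x,0)=0$, the $\mathcal W^k$ function $A_1(x)=\int_0^xc$ satisfies
$$\Gamma(x,y)=A_1(x+y)-A_1(x)-A_1(y).$$
Thus $A-A_1$ is additive near zero, and so agrees near zero with an additive function on $\mathbb R$. Transfer that function from $A$ to $H$. Now $A$ and $H=D(\cdot,0)-A$ are in $\mathcal W^k$ near zero.

*Step 3: continuation across zeros.* Put $u=gA$ on $\{g\ne0\}$ and $v=fH$ on $\{f\ne0\}$. By (C3), these sets are open and dense. Whenever $f(x)f(y)g(x+y)\ne0$, equation (7) gives
$$\Delta(x,y)=u(x+y)f(x)f(y)+g(x+y)\{v(x)f(y)+f(x)v(y)\}. \tag{9}$$

Suppose that $u$ and $v$ have $\mathcal W^k$ extensions to $(-T,T)$, where $0<T<\infty$. Choose $y\in(0,T)$ with $f(y)f(T-y)\ne0$. Solving (9) for $u(x+y)$ extends $u$ to a neighbourhood of $T$. Next choose $y\in(-T,0)$ with $f(y)g(T+y)\ne0$. Solving (9) for $v(x)$ extends $v$ to a neighbourhood of $T$. The same argument works at $-T$, and the extensions agree on overlaps by density. Hence $u$ and $v$ extend to members of $\mathcal W^k(\mathbb R)$.

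Live frequencies are dense in each scheme with $W>0$. By continuity,
$$\Delta(a)=\dot\varphi_d(t)\quad\text{whenever }W_a>0. \tag{10}$$
The left side is Hermitian in $t$, as are $f$ and $g$. So (10) persists when $u$ and $v$ are replaced by their Hermitian parts. Now $(u,v)$ is a direction.

*Step 4: identification of $I$.* If $\pi_l>0$, equation (10) for $\mathsf S_l$ says that $\dot\varphi_l$ is the transform of $s_l\,dP_l$. Setting frequencies to zero shows that its $d$-dimensional marginals have transform $\dot\varphi_d$.

Suppose $\rho>0$. Let $v_1$ be the transform of $s_F\,dF$, which is zero if $\rho=\infty$. The scheme $\mathsf T_3$ has positive weight. Apply (10) to it and cancel the contributions of finite group sizes. This gives
$$\sum_{j=1}^3(v-v_1)(t_j)\prod_{j'\ne j}f(t_{j'})=0\qquad\text{when }t_1+t_2+t_3=0 .$$
So $R=(v-v_1)/f$ is odd, and $R(x+y)=R(x)+R(y)$ wherever all three terms are defined. As $R$ is continuous and Hermitian, $R(t)=\mathrm ic_0t$ near zero for some real $c_0$. The first continuation argument of Step 3 then gives $v-v_1=\mathrm ic_0tf$ everywhere.

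Replace $(u,v)$ by $(u+\mathrm ic_0tg,\ v-\mathrm ic_0tf)$. No $\dot\varphi_l$ changes, and now $v=v_1$.

If $\pi_\infty>0$, then $\rho=\infty$ and so $v=0$. Equations (8) and (10) at $(t,0)$ give $u(t)f(t)=f(t)\int e^{\mathrm itx}s_G\,dG$. By (C3), $u$ is the transform of $s_G\,dG$. Altogether, $I(u,v)=\|s\|^2$.

*Step 5: identification of $\dot\theta$.* The equations $Q_G=\gamma_k(G)$, $Q_F=\gamma_k(F)$ and $Eh_*=\gamma_k(F)$ are polynomial identities in the first $k$ moments of $G$ and $F$. Differentiate them with moment increments $\mathrm i^{-j}u^{(j)}(0)$ and $\mathrm i^{-j}v^{(j)}(0)$.

By (10), the resulting increments of the pair moments are the inner products of $s$ with the corresponding $\Lambda_M$. Hence
$$\langle s,\Lambda_{\hat Q_G}\rangle=\dot\gamma_G(u),\qquad\langle s,\Lambda_{\hat Q_F}\rangle=\dot\gamma_F(v).$$
If $\lambda<\infty$, Step 4 likewise gives
$$\langle s,\Lambda_{M_*}\rangle=\lambda^{-1}\Big(\sum_{l>k}l\pi_l+\rho\Big)\dot\gamma_F(v)=W_*\dot\gamma_F(v).$$
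For either target, therefore, $\dot\theta=\langle s,\psi\rangle=\|s\|^2$. ∎

## 7. The oracle regime and the normal case

*Proof of Theorem 1(iii).* Let $\theta=\gamma_k(G)$ and $\pi_\infty=1$. Finite information forces $v=0$ and $I=\|u\|_G^2$, so $V_G=\mu(G)$. The only component of $\psi$ is its $G$-component. Differentiating $Q_G=\gamma_k(G)$ in the direction $\delta_x-G$ shows that this component is $\chi_G$. Hence $\sum E\psi_i^2\to\mu(G)$.

Let $\theta=\gamma_k(F)$ and $\lambda=\infty$. The $\hat Q_F$ term contributes variance $O(n/N)$ to $\sum\psi_i$. The $M_*$ term contributes $\sum w_il_i\operatorname{Var}U_i^0$. This tends to $\int\chi_F^2\,dF$, because $W_*\to1$ and units of size at most $L$ eventually have total weight at most $Ln/N$.

In both cases the pilot has limit $\mathcal N(0,\mu)$. Inequality (5) with $c=0$, together with $\liminf\sigma_n^2\ge\mu$, gives the same limit for $\hat\theta$. Condition (C3) was not used.

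Conversely, let $F$ and $G$ have densities. Given $Y$, the variable $b$ then has a density. Both $\chi_G(b)$ and $\sum_j\chi_F(Y_j-b)$ are nonconstant polynomials in $b$. So conditioning on $Y$ strictly reduces their $L^2$ norms.

If $\pi_\infty<1$, let $u$ be the transform of $\chi_G\,dG$ and let $v=0$. Then $I<\mu(G)=\dot\gamma_G(u)$, so $V_G>\mu(G)$.

If $\lambda<\infty$, let $u=0$ and let $v$ be the transform of $\lambda^{-1}\chi_F\,dF$. Then $I<\mu(F)/\lambda=\dot\gamma_F(v)$, so $V_F>\mu(F)$. ∎

At normal laws the bound has a closed form.

**Proposition 5.** Let all groups have size $l\ge2$. Let $F=\mathcal N(0,\sigma^2)$ with $\sigma>0$, and let $G=\mathcal N(0,\sigma_b^2)$. Write $(a_{jj'})=\Sigma^{-1}$, where $\Sigma=\sigma^2\mathrm{Id}+\sigma_b^2\mathbf 1\mathbf 1'$, and put
$$J_q=\frac1{q!}\begin{pmatrix}(\sum_{j,j'}a_{jj'})^q&\sum_j(\sum_{j'}a_{jj'})^q\\[2pt] \sum_j(\sum_{j'}a_{jj'})^q&\sum_{j,j'}a_{jj'}^q\end{pmatrix}.$$
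Then
$$V_G=\sum_{q=2}^k\binom kq^2\gamma_{k-q}(G)^2(J_q^{-1})_{11},\qquad V_F=l\sum_{q=2}^k\binom kq^2\gamma_{k-q}(F)^2(J_q^{-1})_{22}.$$

*Proof.* Let $u_q$ and $v_q$ be the coefficients of $(\mathrm it)^q/q!$ in the Taylor expansions of $u/g$ and $v/f$. They are the increments of the cumulants. Hence $\dot\gamma_G(u)=\sum_{q=2}^k\binom kq\gamma_{k-q}(G)u_q$, and similarly for $F$.

The corresponding Taylor tensor of $\dot\varphi_l/\varphi_l$ is $T_q=u_q\mathbf 1^{\otimes q}+v_q\sum_j\mathbf e_j^{\otimes q}$. If $\dot\varphi_l$ is the transform of $s\,dP_l$, the degree-$q$ Hermite component of $s$ has squared norm
$$\frac1{q!}\big\langle T_q,(\Sigma^{-1})^{\otimes q}T_q\big\rangle=(u_q,v_q)J_q(u_q,v_q)'.$$
So $I(u,v)$ is at least the sum of these quadratic forms over $2\le q\le k$. Equality holds when $u/g$ and $v/f$ are polynomials containing only those degrees. The forms are positive definite, and maximising each separately gives the result. ∎

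For comparison, take no covariates, $\sigma=1$ and fixed $l$. In [15], the estimator of $\gamma_3(F)$ averages within-group third $k$-statistics, and has asymptotic variance $6l^2/\{(l-1)(l-2)\}$. The estimator of $\gamma_k(G)$ averages products of $k$ distinct residuals. At $\sigma_b=0$ its asymptotic variance is $1/\binom lk$, whereas $V_G=k!/(l^k-l)$.

| Target | $l$ | $\sigma_b$ | Estimator of [15] | Optimum $V$ | Ratio |
|---|---|---|---|---|---|
| $\gamma_3(F)$ | 3 | 1 | 27 | 108/7 | 1.75 |
| $\gamma_3(G)$ | 3 | 0 | 1 | 1/4 | 4 |
| $\gamma_4(G)$ | 4 | 0 | 1 | 2/21 | 10.5 |

These ratios are continuous in $\sigma_b$. The estimator $\hat\theta$ achieves the gains without knowing that the laws are normal.

**Scope.** The results are asymptotic, and $m_n$ was chosen for the proof rather than for finite-sample performance. We make no optimality claim when (C2) fails, or when (C3) fails outside the oracle regime.
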